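\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\fin}{\mathsf{FIN}}
\newcommand{\covm}{\mathrm{cov}(\mathcal M)}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\fu}{FU}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Union ultrafilters with small $\covm$]{A short construction of stable ordered union ultrafilters with $\covm<\mathfrak c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Bret\'on showed that stable ordered union ultrafilters exist after iterations that add Cohen reals cofinally often, and hence in many models of $\covm<\mathfrak c$. We give a short proof. It extracts block sequences from a Cohen real by a rule that commutes with intersections, so that they are automatically compatible. We also give short proofs for his two other models, using no games and no fusion arguments beyond the standard iteration theorems.
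\end{abstract}

\maketitle

\section{Introduction}

Let $\fin$ be the set of nonempty finite subsets of $\omega$. For $X\subseteq\fin$, let $\fu(X)$ be the set of unions of nonempty finite subfamilies of $X$. We write $x<y$ if $\max(x)<\min(y)$. A \emph{block sequence} is a $<$-increasing sequence in $\fin$. It is infinite unless we say otherwise, and we identify it with its range. By Hindman's theorem~\cite{hindman}, every finite colouring of $\fin$ is constant on $\fu(X)$ for some block sequence $X$. The following ultrafilters, studied by Blass~\cite{blass}, correspond to this theorem.

\begin{definition}
Let $u$ be an ultrafilter on $\fin$.
\begin{enumerate}
\item $u$ is \emph{min-unbounded} if it contains $T_n=\{x\mid\min(x)>n\}$ for all $n<\omega$.
\item $u$ is an \emph{ordered union ultrafilter} if it has a base of sets $\fu(X)$, with $X$ a block sequence. Such a $u$ is min-unbounded.
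\item An ordered union ultrafilter $u$ is \emph{stable} if, given $A_n\in u$ for $n<\omega$, there are a block sequence $X$ with $\fu(X)\in u$ and finite sets $F_n$ such that $\fu(X\setminus F_n)\subseteq A_n$ for all $n$.
\end{enumerate}
\end{definition}

Ordered union ultrafilters yield P-points~\cite{blasshindman}, so $\zfc$ does not prove that they exist. Eisworth~\cite{eisworth} constructed stable ones from $\covm=\mathfrak c$, where $\covm$ is the least number of meagre sets covering the reals. This hypothesis is not necessary, as the Sacks model shows~\cite{fbh}. Fern\'andez-Bret\'on~\cite{fb} then proved a general existence theorem, modelled on that of Roitman~\cite{roitman} for selective ultrafilters: there is a stable ordered union ultrafilter after an iteration of uncountable cofinality that adds Cohen reals cofinally often. This gives models with such an ultrafilter in which $\covm$ is any prescribed uncountable regular cardinal below $\mathfrak c$. He obtained two further models, in which $\covm=\omega_1<\omega_2=\mathfrak c$, by countable support iteration.

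Our main purpose is to simplify the proof of the general theorem, which we do in Section~2. As in~\cite{fb}, we build an increasing chain of idempotent ultrafilters, and the difficulty is to put an $\fu$-set inside each member of an idempotent so that all these sets are compatible. In~\cite{fb} this is done by running a separate Galvin--Glazer recursion, guided by a Cohen real, for each member and for each sequence of members. One must then show that any finitely many of these recursions make a common choice infinitely often. We replace the recursions by the single formula~\eqref{select}. It commutes with intersections, so there is no compatibility argument to make, and genericity is used only to see that one set is infinite. The idea has a precedent for P-points, where one unbounded real supplies compatible pseudointersections for many sequences at once~\cite{cohen}.

The other two sections, which are independent of Section~2, recover the remaining models of~\cite{fb}. In Section~3 we iterate ultraLaver forcing. Its Laver property, proved in~\cite{fb} by playing a game at every node of a tree, is obtained here from one block sequence and a count. In Section~4 the same result gives the last model, without the theory of Matet--Mathias forcing~\cite{garcia} used in~\cite{fb}. No result of~\cite{fb} is assumed.

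\section{Iterations that add Cohen reals}

We use the usual extension of the semigroup $(\fin,\cup)$ to the space $\beta\fin$ of ultrafilters~\cite{hs}. With $-x+A=\{y\in\fin\mid x\cup y\in A\}$, it is given by
\[
A\in v+w\iff\{x\mid -x+A\in w\}\in v.
\]
This makes $\beta\fin$ a compact right-topological semigroup. By the Ellis--Numakura lemma~\cite[Theorem 2.5]{hs}, each of its nonempty closed subsemigroups has an idempotent. We need two textbook consequences of these facts.

\begin{lemma}\label{idem}
\begin{enumerate}
\item If a family $\mathcal S$ of subsets of $\fin$, each closed under $\cup$, has the finite intersection property, then $\mathcal S$ is included in an idempotent ultrafilter.
\item If $u$ is idempotent and $A\in u$, then $A^\star=\{x\in A\mid -x+A\in u\}$ belongs to $u$, and so does $-x+A^\star$ for each $x\in A^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ultrafilters that include $\mathcal S$ form a nonempty closed set. It is a subsemigroup because $S\subseteq -x+S$ whenever $x\in S\in\mathcal S$.

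(2) The first claim follows from $A\in u+u$. The second follows from the first, since $-x+A^\star=(-x+A)^\star$.
\end{proof}

Let $\mathbb C$ be the set of finite block sequences, ordered by end-extension. It is countable and atomless, so a Cohen real over a model $M$ yields a block sequence $c=\langle c_k\mid k<\omega\rangle$ that is $\mathbb C$-generic over $M$. For a function $\sigma:\mathbb C\longrightarrow\wp(\fin)$, put
\begin{equation}\label{select}
X_\sigma=\{c_k\mid c_k\in\sigma(c\rest k)\}.
\end{equation}
The point is that $\sigma$ is applied to all the earlier terms of $c$, whether or not they were selected. Thus different functions are always evaluated at the same argument.

\begin{lemma}\label{key}
Let $M$ be a transitive model of $\zfc$ in which $u$ is a min-unbounded idempotent, and let $c$ be $\mathbb C$-generic over $M$. Put $\mathcal X=\{X_\sigma\mid\sigma\in M,\ \sigma:\mathbb C\longrightarrow u\}$.
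\begin{enumerate}
\item $\mathcal X$ consists of infinite block sequences and is closed under finite intersections.
\item For every sequence $\langle A_n\mid n<\omega\rangle\in M$ of members of $u$, there is $X\in\mathcal X$ such that $\fu(X\setminus\{c_k\mid k<n\})\subseteq A_n$ for all $n$. In particular, each member of $u$ includes $\fu(X)$ for some $X\in\mathcal X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $u$ is min-unbounded, every $s\in\mathbb C$ can be extended by an element of $\sigma(s)$. So $X_\sigma$ is infinite by genericity. Also $X_\sigma\cap X_\tau=X_\rho$, where $\rho(s)=\sigma(s)\cap\tau(s)$.

(2) In $M$, let $\sigma(s)$ be the intersection of the finitely many sets
\[
A_n^\star\quad\text{and}\quad -y+A_n^\star,\qquad\text{for }n\leq|s|\text{ and }y\in\fu(s)\cap A_n^\star.
\]
Then $\sigma(s)\in u$ by Lemma~\ref{idem}(2). We show that each $z\in\fu(X_\sigma\setminus\{c_k\mid k<n\})$ is in $A_n^\star$, by induction on its number of blocks. Let $c_k$ be the last block of $z$, so that $k\geq n$ and $c_k\in\sigma(c\rest k)$. If $z=c_k$, then $z\in A_n^\star$. Otherwise $z=y\cup c_k$, where $y\in\fu(c\rest k)\cap A_n^\star$ by induction. Then $c_k\in -y+A_n^\star$, that is, $z\in A_n^\star$.
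\end{proof}

Given an iteration $\langle\mathbb P_\alpha\mid\alpha\leq\kappa\rangle$ and a $\mathbb P_\kappa$-generic filter $G$, we write $V_\alpha$ for $\mathbf V[G\cap\mathbb P_\alpha]$. We can now prove the main theorem.

\begin{theorem}\label{main}
Consider a forcing iteration of limit length $\kappa$ such that
\begin{enumerate}[\upshape(a)]
\item for each $\alpha<\kappa$, some $\mathbb P_\beta$ with $\beta<\kappa$ forces that there is a Cohen real over $V_\alpha$;
\item each real of $V_\kappa$ belongs to some $V_\alpha$ with $\alpha<\kappa$.
\end{enumerate}
Then there is a stable ordered union ultrafilter in $V_\kappa$.
\end{theorem}

\begin{proof}
Passing to a cofinal set of stages, we may assume that $\mathbb P_{\alpha+1}$ adds a $\mathbb C$-generic sequence $c^\alpha$ over $V_\alpha$, for each $\alpha<\kappa$. By recursion on $\beta\leq\kappa$, we choose in $V_\beta$ an idempotent $u_\beta$ that includes
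\[
\mathcal S_\beta=\{T_n\mid n<\omega\}\cup\{\fu(X)\mid X\in\mathcal X_\alpha,\ \alpha<\beta\},
\]
where $\mathcal X_\alpha\in V_{\alpha+1}$ is the family given by Lemma~\ref{key} for $V_\alpha$, $u_\alpha$ and $c^\alpha$. Formally, the recursion takes place in $\mathbf V$ and chooses names. This ensures that $\mathcal S_\beta\in V_\beta$ at limit stages too.

By Lemma~\ref{idem}(1), the choice is possible if $\mathcal S_\beta$ has the finite intersection property. This is clear for $\beta=0$. If $\beta>0$, then any finite subfamily of $\mathcal S_\beta$ is included in $u_\alpha\cup\{\fu(X)\mid X\in\mathcal X_\alpha\}$ for some $\alpha<\beta$, because $\mathcal S_\alpha\subseteq u_\alpha$. By Lemma~\ref{key}, its intersection includes a member of $\mathcal X_\alpha$, and so is nonempty.

Let $u=u_\kappa$. For $\alpha<\kappa$, Lemma~\ref{key}(2) gives $u_\alpha\subseteq u$, and hence $u\cap V_\alpha=u_\alpha$. By (b), any sequence $\langle A_n\mid n<\omega\rangle$ of members of $u$ lies in some such $V_\alpha$, where it is a sequence of members of $u_\alpha$. Lemma~\ref{key}(2) now gives $X\in\mathcal X_\alpha$ and finite sets $F_n$, with $F_0=\varnothing$, such that $\fu(X\setminus F_n)\subseteq A_n$ for all $n$. Since $\fu(X)\in u$, this shows both that $u$ is an ordered union ultrafilter and that it is stable.
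\end{proof}

This is~\cite[Theorem 2.2]{fb}, with its conventions made explicit. There $\kappa$ has uncountable cofinality, and either cofinally many iterands add Cohen reals or the supports are finite. Both cases give (a), since a finite support iteration of $\omega$ nontrivial forcings adds a Cohen real; nontriviality is tacit in~\cite{fb}. Condition (b) is the form in which the proof in~\cite{fb} uses uncountable cofinality. It holds whenever supports are bounded in $\kappa$ and $\cf(\kappa)>\omega$ in $V_\kappa$, because countably many conditions of $G$ deciding the digits of a real then lie in a single $\mathbb P_\alpha$.

\begin{corollary}[{\cite[Corollary 2.3]{fb}}]
Let $\kappa$ be regular and uncountable, with $\kappa<\lambda=\mathfrak c$. Take a finite support iteration of length $\kappa$ of c.c.c.\ forcings of size at most $\lambda$, adding dominating reals cofinally often. Then the extension has a stable ordered union ultrafilter and satisfies $\covm=\kappa<\lambda=\mathfrak c$.
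\end{corollary}

\begin{proof}
The iteration is c.c.c., so it preserves cofinalities and Theorem~\ref{main} applies. Since $\lambda^\omega=\lambda$, counting nice names gives $\mathfrak c=\lambda$. Fewer than $\kappa$ meagre Borel sets are all coded in one $V_\alpha$ with $\alpha<\kappa$, and a Cohen real over $V_\alpha$ avoids them. Thus $\covm\geq\kappa$. Dominating reals from cofinally many stages form a dominating family, so $\covm\leq\mathfrak d\leq\kappa$.
\end{proof}

For instance, one may add $\omega_1$ Hechler reals, by finite support iteration, to any model of $\neg\ch$.

\section{Iterating with countable support}

Let $\fin^{[\infty]}$ be the set of block sequences, with $Y\leq X$ if $Y\setminus\fu(X)$ is finite. The \emph{tails} of $X$ are the sets $\fu(X\setminus F)$ with $F$ finite. If $Y\leq X$, then every tail of $X$ includes a tail of $Y$. We say that $X$ \emph{decides} $A\subseteq\fin$ if some tail of $X$ is included in $A$ or disjoint from $A$.

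The preorder $\fin^{[\infty]}$ is $\sigma$-closed: a lower bound for $X_0\geq X_1\geq\cdots$ is obtained by choosing $y_0<y_1<\cdots$ with $y_n\in\bigcap_{k\leq n}\fu(X_k)$. By Hindman's theorem, applied inside $\fu(X)\cong\fin$, the block sequences that decide a given set are dense. The following is standard.

\begin{lemma}\label{tower}
\begin{enumerate}
\item Suppose that every countable subset of $H\subseteq\fin^{[\infty]}$ has a lower bound in $H$, and that every subset of $\fin$ is decided by a member of $H$. Then the tails of the members of $H$ generate a stable ordered union ultrafilter.
\item Under $\ch$, for every block sequence $X$ there is a stable ordered union ultrafilter containing all tails of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definitions. For (2), apply it to a decreasing $\omega_1$-sequence below $X$ whose $\alpha$-th term decides the $\alpha$-th subset of $\fin$.
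\end{proof}

We also need the diagonal form of stability, which goes back to Blass~\cite{blass} (see also~\cite[Section 2]{rs}). The proof uses the familiar device of counting short gaps; compare~\cite{bhs}.

\begin{lemma}\label{diag}
Let $u$ be a stable ordered union ultrafilter, and let $B_m\in u$ for $m<\omega$. There is a block sequence $X$ with $\fu(X)\in u$ such that $y\in B_{\max(x)}$ whenever $x<y$ are in $\fu(X)$.
\end{lemma}

\begin{proof}
By stability, there are $B\in u$ and $h:\omega\longrightarrow\omega$ with $B\cap T_{h(m)}\subseteq B_m$ for all $m$. A \emph{short gap} of $z\in\fin$ is a pair $a<b$ of consecutive elements of $z$ with $b\leq h(a)$. Choose $X$ with $u\ni\fu(X)\subseteq B$ such that the number of short gaps has constant parity $e$ on $\fu(X)$. For $x<y$ in $\fu(X)$, counting the short gaps of $x\cup y$ shows that $\min(y)\leq h(\max(x))$ if and only if $e$ is odd. Taking $y$ far above $x$ shows that $e$ is even. So always $\min(y)>h(\max(x))$, and $y\in B_{\max(x)}$.
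\end{proof}

\begin{definition}
For a min-unbounded ultrafilter $u$, the \emph{ultraLaver forcing} $\mathbb L(u)$ consists of the trees $p\subseteq\fin^{<\omega}$ with a stem such that $\{x\mid t\cat x\in p\}\in u$ for every $t\in p$ extending the stem. It is ordered by inclusion.

A forcing has the \emph{Laver property} if, whenever $g\in\omega^\omega$ and $p\Vdash\mathring f\leq\check g$, there are $q\leq p$ and sets $F(n)$ of size at most $2^n$ such that $q\Vdash\mathring f(n)\in F(n)$ for all $n$.
\end{definition}

Conditions with the same stem are compatible, so $\mathbb L(u)$ is c.c.c. By density, each member of $u$ contains almost all terms of the generic branch, and a final segment $Z$ of that branch is a block sequence. Thus
\begin{equation}\label{below}
Z\leq X\quad\text{for every block sequence $X$ with }\fu(X)\in u.
\end{equation}

Recall also \emph{pure decision}~\cite{js}: given a name for an element of a fixed finite set, every $t\in\fin^{<\omega}$ is the stem of a condition deciding it. Indeed, call $t$ bad if this fails. If $u$-many $t\cat x$ are not bad, then $u$-many of them have conditions forcing the same value, and the union of these shows that $t$ is not bad. So a bad $t$ would be the stem of a condition with only bad nodes from $t$ on, and no extension of that condition could decide the name.

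The next result is~\cite[Theorem 3.6]{fb}. The ultrafilters $u$ for which $\mathbb L(u)$ has the Laver property have since been characterized in~\cite{gnr,ho}. Like those papers, we attach values to nodes by pure decision. In our case a single member of $u$ then serves for all nodes.

\begin{theorem}\label{laver}
The forcing $\mathbb L(u)$ has the Laver property for every stable ordered union ultrafilter $u$.
\end{theorem}

\begin{proof}
Let $p$ have stem $r$ and force $\mathring f\leq\check g$. We may assume that every condition forces this. For $t\in\fin^{<\omega}$, let $f_t(n)$ be the unique value of $\mathring f(n)$ forced by a condition with stem $r\cat t$. Restricting such a condition to the successors of its stem shows that $f_{t\cat x}(n)=f_t(n)$ for $u$-many $x$.

For each $m$, choose $B_m\in u$ on which all the functions
\[
x\longmapsto f_{t\cat(s\cup x)}(n),\qquad\text{for }n\leq 2m+1,\ s\subseteq[0,m],\ t\in\mathbb C,\ \textstyle\bigcup t\subseteq[0,m],
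\]
are constant. This is possible because there are finitely many of them, each with finite range. When $s=\varnothing$, the constant value is $f_t(n)$. Take $X=\langle x_i\mid i<\omega\rangle$ from Lemma~\ref{diag}. Let $q\leq p$ be the condition with stem $r$ that keeps the nodes $r\cat t\in p$ for which $t$ is a finite block sequence in $\fu(X\setminus\{x_0\})$. Put $F(n)=\{f_t(n)\mid r\cat t\in q\}$. An extension of $q$ that decides $\mathring f(n)$ has its stem in $q$, so $q\Vdash\mathring f(n)\in F(n)$.

To bound $|F(n)|$, let $i=\lfloor n/2\rfloor$ and $m=\max(x_i)$, so that $n\leq 2m+1$. Given $r\cat t\in q$, let $t'$ be the initial segment of $t$ formed by the terms included in $[0,m]$. If $t'=t$, put $s=\varnothing$. Otherwise the next term of $t$ is $s\cup x$, where $s\subseteq[0,m]$ and $x_i<x\in\fu(X)$, so that $x\in B_m$. Each later term lies in $B_{m'}$, where $m'>m$ is the maximum of the preceding term, so appending it does not change the value at $n$. In both cases, $f_t(n)$ is the constant value on $B_m$ of the function indexed by $n$, $s$ and $t'$.

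The pair $(t',s)$ is determined by saying, for each of $x_1,\ldots,x_i$, whether it is unused, is the last block of a term of $t'$, or is used in some other way. Hence $|F(n)|\leq 3^i\leq 2^n$.
\end{proof}

We use Shelah's standard iteration theorems; see~\cite{abraham} and~\cite[Theorem 6.3.34 and Lemma 7.2.3]{bj}. Over a model of $\ch$, a countable support iteration of length $\omega_2$ of proper forcings of size at most $\mathfrak c$ has the following properties.
\begin{enumerate}[(I1)]
\item It is proper and $\omega_2$-c.c., and $\ch$ holds in $V_\alpha$ for $\alpha<\omega_2$.
\item If $\alpha\leq\omega_2$ has uncountable cofinality, then each real of $V_\alpha$ appears before stage $\alpha$.
\item If all iterands have the Laver property, then so does the iteration, and it adds no Cohen real over $\mathbf V$.
\end{enumerate}
In the situation of (I3), the $\omega_1$ meagre Borel sets coded in $\mathbf V$ cover the reals. If moreover reals are added cofinally often, then $\covm=\omega_1<\omega_2=\mathfrak c$ in $V_{\omega_2}$.

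\begin{theorem}[{\cite[Theorem 3.8]{fb}}]
Assume $\ch$. There is a countable support iteration of forcings $\mathbb L(u_\alpha)$, for $\alpha<\omega_2$, with each $u_\alpha$ a stable ordered union ultrafilter of $V_\alpha$, such that $V_{\omega_2}$ has a stable ordered union ultrafilter and satisfies $\covm=\omega_1<\omega_2=\mathfrak c$.
\end{theorem}

\begin{proof}
Let $Z_\xi$ be the block sequence added by $\mathbb L(u_\xi)$. For $\alpha\leq\omega_2$, we choose in $V_\alpha$ a stable ordered union ultrafilter $u_\alpha$ containing $\fu(Z_\xi)$ for all $\xi<\alpha$. If this has been done below $\alpha$, then by~\eqref{below} the sequence $\langle Z_\xi\mid\xi<\alpha\rangle$ is decreasing, and $Z_\xi$ decides every subset of $\fin$ in $V_\xi$. If $\cf(\alpha)\leq\omega$, apply Lemma~\ref{tower}(2) to a lower bound of this sequence. Otherwise, by (I2), Lemma~\ref{tower}(1) applies to the sequence itself. The values of $\covm$ and $\mathfrak c$ follow from Theorem~\ref{laver} and (I1)--(I3).
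\end{proof}

\section{Adding the ultrafilter in one step}

Forcing with $\fin^{[\infty]}$ adds no reals, and by Lemma~\ref{tower}(1) its generic filter generates a stable ordered union ultrafilter. To keep it from collapsing $\mathfrak c$ to $\omega_1$, we need the following cardinal to be large.

\begin{definition}
$\mathfrak h_\fin$ is the least number of dense open subsets of $\fin^{[\infty]}$ whose intersection is not dense.
\end{definition}

One may replace ``not dense'' by ``empty'', since the block sequences included in any given $\fu(X)$ form a copy of $\fin^{[\infty]}$ that is dense below $X$. Also $\mathfrak h_\fin\leq\mathfrak c$, since no $X$ decides every subset of $\fin$: it does not decide the set $X$ itself.

\begin{theorem}[{\cite[Theorem 4.5]{fb}}]\label{h}
It is consistent that $\covm=\omega_1$ and $\mathfrak h_\fin=\mathfrak c=\omega_2$.
\end{theorem}

\begin{proof}
Over a model of $\ch$, iterate for $\omega_2$ steps with countable support. At even stages force with $\fin^{[\infty]}$. At odd stages force with $\mathbb L(u)$, where $u$ is the ultrafilter just added. By Theorem~\ref{laver} and (I1)--(I3), we get $\covm=\omega_1<\omega_2=\mathfrak c$.

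Let $\mathring D_\xi$, for $\xi<\omega_1$, be names for dense open subsets of $\fin^{[\infty]}$. For each $\alpha<\omega_2$, take $\omega_1$ names that list the block sequences of $V_\alpha$. For each of these and each $\xi$, take a nice name for an extension in $\mathring D_\xi$. By the $\omega_2$-c.c., all the names chosen for $\alpha$ are $\mathbb P_{\beta(\alpha)}$-names for some $\beta(\alpha)<\omega_2$. Let $\delta<\omega_2$ have cofinality $\omega_1$ and be closed under $\beta$. By (I2), each $D_\xi$ includes a set that belongs to $V_\delta$ and is dense in the $\fin^{[\infty]}$ of $V_\delta$. So the generic filter added at the even stage $\delta$ meets every $D_\xi$. By~\eqref{below}, the block sequence added at stage $\delta+1$ is below all members of that filter, and therefore lies in $\bigcap_{\xi<\omega_1}D_\xi$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.6]{fb}}]
Over a suitable ground model, forcing with $\fin^{[\infty]}$ adds a stable ordered union ultrafilter and yields a model of $\covm<\mathfrak c$.
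\end{corollary}

\begin{proof}
Over the model of Theorem~\ref{h}, this forcing adds no $\omega_1$-sequences of ground model objects. Thus the same $\omega_1$ meagre sets still cover the reals, and there is still no map from $\omega_1$ onto the reals.
\end{proof}

\end{document}
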